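\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\fail}{\operatorname{fail}}
\newcommand{\ex}{\operatorname{ex}}

\title{Below Kalai's bound in $r$-partite $r$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stein showed that an $r$-partite $r$-graph $H$ with more than $\frac{t-1}{r}|\partial H|$ edges contains every tight $r$-tree with $t$ edges. We replace $\frac{t-1}{r}$ with a constant that depends on the partition classes of the tree and can be smaller by a factor of almost $2$. Our constant is optimal for all nearly balanced trees, and for all trees if $r=2$. We also prove two conjectures of Waite and Aydin, which give the bipartite Tur\'an number of every tree up to an additive constant.

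Applied to arbitrary $r$-graphs, our method proves the counting version of Kalai's conjecture proposed by Mubayi and Verstra\"ete.
\end{abstract}

\section{Introduction}

Erd\H os and S\'os conjectured that average degree above $t-1$ forces every tree with $t$ edges, and Kalai extended their conjecture to $r$-uniform hypergraphs, or \emph{$r$-graphs} (see~\cite{FF}). Both conjectures were settled in 2026. We study how many edges are needed for a given tree when the host is $r$-partite.

We first recall the definitions. An $r$-graph $T$ is a \emph{tight $r$-tree} if its edges can be ordered as $e_1,\dots,e_t$ so that for every $k\ge2$ there are a vertex $v_k\in e_k$ lying in no earlier edge and an index $p(k)<k$ with $e_k\setminus\{v_k\}\subseteq e_{p(k)}$. Such a tree has $t+r-1$ vertices and a unique $r$-partition. The \emph{shadow} $\partial H$ of an $r$-graph $H$ consists of the $(r-1)$-subsets of its edges, and the \emph{codegree} of such a set is the number of edges containing it. In the shadow form introduced in~\cite{FJKMV19}, Kalai's conjecture is the following statement.

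\begin{theorem}[see Mubayi and Verstra\"ete~\cite{MV26}]\label{kalai}
An $r$-graph $H$ with more than $\frac{t-1}{r}|\partial H|$ edges contains all tight $r$-trees with $t$ edges.
\end{theorem}

Frankl and F\"uredi~\cite{FF} proved the conjecture for star-shaped trees, and Stein~\cite{Stein} proved Theorem~\ref{kalai} for $r$-partite hosts. The general proof was found by GPT-6 Astra, first for graphs~\cite[Appendix B.4]{AB} and then for all $r$~\cite{MV26}. Riordan and Scott~\cite{RS} and Frederickson~\cite{Fred} simplified the arguments and described the extremal examples.

For unrestricted hosts, complete $r$-graphs show that the constant $\frac{t-1}r$ is optimal for every tree. For $r$-partite hosts, better bounds were known in special cases with $r=2$. Gy\'arf\'as, Rousseau and Schelp~\cite{GRS} solved the problem for paths, and further trees were treated by Yuan and Zhang~\cite{YZ}, by Caro, Patk\'os and Tuza~\cite{CPT}, and by Waite and Aydin~\cite{WA}.

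Our main result improves Stein's theorem for all $r$. If the partition classes of a tight $r$-tree $T$ have sizes $t_1\le\dots\le t_r$, we put $t_0:=1$ and
$$\gamma(T):=\min_{0\le s<r}\ \max\Big\{\,t_s-1,\ \frac1r\sum_{j>s}(t_j-1)\Big\}.$$

\begin{theorem}\label{main}
Let $r\ge2$ and let $T$ be a tight $r$-tree. Every $r$-partite $r$-graph $H$ with more than $\gamma(T)|\partial H|$ edges contains $T$.
\end{theorem}

If $T$ has $t$ edges, the term with $s=0$ is Stein's constant $\frac{t-1}{r}$. We have $\gamma(T)<\frac{t-1}r$ as soon as some class has more than one vertex but is smaller than the average class. For instance, with $r-1$ classes of size $k+1$ and one of size $rk+1$, the constant drops from $(2-\frac1r)k$ to $k$.

We show in Proposition~\ref{lower} that $\gamma(T)$ cannot be lowered if $t_1=\dots=t_{r-1}$, which includes all trees for $r=2$. The same holds if $T$ is \emph{nearly balanced}, by which we mean $(r+1)(t_1-1)\ge t-1$. For $r\ge3$ there remain trees for which we do not know the optimal constant.

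Theorem~\ref{main} comes from an embedding lemma, Lemma~\ref{mixed}, which asks for a minimum codegree into some of the classes and only for a count of edges for the others. For graphs, the lemma gives a finer result. Write $\ex(m,n;T)$ for the largest number of edges in a $T$-free bipartite graph with classes of sizes $m$ and $n$.

\begin{theorem}\label{bip}
Let $T$ be a tree with classes of sizes $a\ge b\ge1$. For all $n\ge m$,
$$\ex(m,n;T)\le(b-1)n+\max\{a-b,\,b-1\}\,m.$$
If $m\ge b$, the two sides differ by at most $2(a-1)^2$.
\end{theorem}

The upper bound is Conjecture~1.3 of Waite and Aydin~\cite{WA}, and it implies their Conjecture~1.2, which is the case $r=2$ of Theorem~\ref{main}. They found the matching constructions and proved the upper bound for a family of trees that includes brooms and all trees with $a\le b+1$ or $a>b(b-1)$.

Our method also applies to hosts that are not $r$-partite. Let $N_T(H)$ be the number of labelled copies of $T$ in $H$, and let $(d)_t:=d(d-1)\cdots(d-t+1)$.

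\begin{theorem}\label{count}
Let $r\ge 2$, let $T$ be a tight $r$-tree with $t$ edges, and let $H$ be a non-empty $r$-graph with $d:=r|E(H)|/|\partial H|\ge t-1$. Then
$$N_T(H)\ge(r-1)!\,|\partial H|\,(d)_t.$$
\end{theorem}

Equality holds if $H$ is complete. Theorem~\ref{count} strengthens Theorem~\ref{kalai} and proves a conjecture of Mubayi and Verstra\"ete~\cite[Conjecture 2]{MV26}, who note that it was open even for paths in graphs. For $r=2$, they had obtained the bound asymptotically for large $d$~\cite{MV16}, and Wilson~\cite{Wilson} proved it for $d$ at least of order $t^4$. An unverified proof for $d>16r^2t^3$ is reported in~\cite{MV26}.

Our proofs build on that of Theorem~\ref{kalai}. Counting vertex orderings with a marked position, and exchanging blocks of such orderings, are ideas from~\cite{AB,MV26}; the authors of~\cite{MV26} point to an argument of Perles and to~\cite{FJKMV20} as precursors. Hosts made of ordered $r$-tuples appear in~\cite{Fred}, and our deletion arguments follow~\cite{Stein,WA}. We add two ingredients. One is a coupling that embeds the classes of large minimum codegree at no cost in the count (Lemmas~\ref{avoid} and~\ref{compose}). The other is to let the embedding skip prescribed numbers of candidates, which produces many different copies.

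Section~\ref{sec:proof} contains the proofs of Theorem~\ref{main} and of the upper bound in Theorem~\ref{bip}. The constructions are in Section~\ref{sec:lower}, and Theorem~\ref{count} is proved in Section~\ref{sec:count}.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

For an $r$-partite $r$-graph $H$ with classes $V_1,\dots,V_r$, let $h_i$ be the number of sets in $\partial H$ that miss $V_i$. In the following lemma, the numbers $t_i$ may come in any order.

\begin{lemma}\label{mixed}
Let $T$ be a tight $r$-tree with classes $U_1,\dots,U_r$ of sizes $t_1,\dots,t_r$, let $H$ be an $r$-partite $r$-graph with classes $V_1,\dots,V_r$, and let $I\subseteq[r]$. Suppose that for each $i\in I$, all sets in $\partial H$ that miss $V_i$ have codegree at least $t_i$, and that
$$|E(H)|>\sum_{j\notin I}(t_j-1)h_j.$$
Then $T$ embeds in $H$ with $U_i$ mapped into $V_i$ for all $i\in[r]$.
\end{lemma}

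The case $I=[r]$ is greedy embedding, and the case $I=\emptyset$ is implicit in~\cite{Stein}. For $r=2$ and $I=\{1\}$ we obtain the following.

\begin{corollary}\label{oneside}
Let $G$ be a bipartite graph with classes $V_1,V_2$ and more than $(a-1)|V_1|$ edges, in which all vertices of $V_2$ have degree at least $b$. Then $G$ contains every tree with classes of sizes $a$ and $b$.
\end{corollary}

We deduce the two upper bounds first.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $s$ attain the minimum in the definition of $\gamma:=\gamma(T)$. Passing to a subgraph, we may assume that $H$ is edge-minimal with $|E(H)|>\gamma|\partial H|$. Then every set in $\partial H$ has codegree greater than $\gamma\ge t_s-1$, as otherwise we could delete the edges containing it.

Label the classes of $H$ so that $h_1\ge\dots\ge h_r$. The sequence
$$0,\dots,0,\ t_{s+1}-1,\dots,t_r-1$$
of length $r$ is non-decreasing, so Chebyshev's sum inequality gives
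$$\sum_{j>s}(t_j-1)h_j\le\frac1r\sum_{j>s}(t_j-1)\cdot\sum_{i=1}^rh_i\le\gamma|\partial H|<|E(H)|.$$
Hence Lemma~\ref{mixed} applies with $I=\{1,\dots,s\}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{bip}]
Put $\alpha:=b-1$ and $\beta:=\max\{a-b,b-1\}$, and let $G$ have classes of sizes $n,m$ and more than $\alpha n+\beta m$ edges. As long as possible, delete a vertex of degree at most $\alpha$ from the first class or one of degree at most $\beta$ from the second. We end with a graph of minimum degree at least $b$ whose class sizes $n',m'$ are such that it has more than
$$\alpha n'+\beta m'\ge(a-1)\min\{n',m'\}$$
edges. Apply Corollary~\ref{oneside}, taking $V_1$ to be the smaller class.
\end{proof}

The rest of this section is devoted to Lemma~\ref{mixed}. We will look for the vertices of the classes outside $I$ by reading a random list from left to right, and choose those of the classes in $I$ at random. The difficulty is that two branches of $T$ must avoid each other, while the random choices in each branch must keep their distribution.

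With Section~\ref{sec:count} in mind, we work in a slightly wider setting. Fix $T$, its classes $U_i$ of sizes $t_i$, and a set $I\subseteq[r]$. Let $\Omega$ be a set of ordered $r$-tuples, each consisting of distinct vertices of a finite set $V$. An \emph{embedding} of $T$ is an injection $V(T)\to V$ that sends each edge, ordered by classes, to a member of $\Omega$. Deleting the $i$th entry of a member of $\Omega$ gives an \emph{$i$-face} $F$. We write $F+x$ for the tuple obtained by inserting $x$ in position $i$, and set $N(F):=\{x:F+x\in\Omega\}$. Let $h_i$ be the number of $i$-faces. We assume that there are disjoint sets $V_i\subseteq V$, for $i\in I$, such that for each $i\in I$:
\begin{itemize}
\item an entry of a member of $\Omega$ lies in $V_i$ if and only if it is the $i$th entry;
\item $|N(F)|\ge t_i$ for every $i$-face $F$.
\end{itemize}
Set $W:=V\setminus\bigcup_{i\in I}V_i$. In set operations, we identify a tuple with the set of its entries.

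A \emph{list} is a sequence of distinct vertices of $W$, possibly empty. A \emph{procedure} is a randomised algorithm that is run on a list and ends after a bounded number of steps. In each step it does one of the following, depending only on what has happened so far.
\begin{itemize}
\item It makes an auxiliary random choice among finitely many options.
\item It \emph{reads} the next vertex of the list. If none is left, it \emph{fails} and ends.
\item It \emph{picks} in some class $i\in I$. That is, it names a non-empty \emph{menu} $M\subseteq V_i$ and receives a uniformly random vertex of $M$.
\item It \emph{halts} with an output.
\end{itemize}
In particular, a procedure knows nothing about the unread part of the list, not even its length. The \emph{transcript} of a run is the sequence of vertices read and picked, followed by the output or by the fact that the run failed. Given $\mu=(\mu_i)_{i\in I}$, we call a procedure \emph{$\mu$-spread} if in every run, the menu for the $k$th pick in class $i$ has exactly $\mu_i-k+1$ elements, for all $i$ and $k$. Let $\mathbf 1_i$ denote the $i$th unit vector.

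\begin{lemma}\label{avoid}
Let $i\in I$, let $\cB$ be a $\mu$-spread procedure that makes at most $\mu_i-1$ picks in class $i$, and let $S\subseteq V_i$ have size $\mu_i$. Then there are $(\mu-\mathbf 1_i)$-spread procedures $\cB^x$, for $x\in S$, such that
\begin{enumerate}
\item[(a)] $\cB^x$ never picks $x$; and
\item[(b)] on every list, running $\cB^x$ for a uniformly random $x\in S$ gives the same distribution of transcripts as running $\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
The procedure $\cB^x$ simulates $\cB$, and deviates from it only at picks in class $i$. After $k$ such picks it holds a set $S_k\ni x$ of size $\mu_i-k$, where $S_0:=S$. Suppose $\cB$ now names a menu $M\subseteq V_i$, so that $|M|=|S_k|\ge2$. Take a bijection $\sigma:S_k\to M$ that fixes $S_k\cap M$ pointwise, chosen by a rule depending only on $S_k$ and $M$. Then $\cB^x$ picks a vertex $y$ from the menu $M\setminus\{\sigma(x)\}$, hands $y$ to $\cB$, and sets $S_{k+1}:=S_k\setminus\{\sigma^{-1}(y)\}$. This set still contains $x$. Clearly $\cB^x$ is $(\mu-\mathbf 1_i)$-spread. If $x\in M$ then $\sigma(x)=x$, so (a) holds.

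For (b), fix the list and let $x$ be uniform in $S$. The current set $S_k$ is determined by the history of the simulated run of $\cB$. We claim that, given this history, $x$ is uniform in $S_k$. This is true at the start, and steps other than picks in class $i$ do not depend on $x$. At a pick in class $i$, the pair $(\sigma(x),y)$ is uniform among the ordered pairs of distinct vertices of $M$. So $y$ is uniform in $M$, and given $y$, the vertex $x$ is uniform in $S_{k+1}$. This proves the claim. It also shows that each simulated step has the same conditional distribution as in $\cB$.
\end{proof}

By (b), every possible transcript of $\cB^x$ is a possible transcript of $\cB$ on the same list. So $\cB^x$ inherits from $\cB$ any bound on the number of picks, any vertices that are never picked, and any guarantee on the output.

A \emph{cut} of a set $X\subseteq W$ is a pair $(L,R)$ of lists whose concatenation $LR$ is an ordering of $X$. There are $(|X|+1)!$ cuts. Let $\fail_X(\cA)$ be the probability that the procedure $\cA$ fails on $L$, where $(L,R)$ is a uniformly random cut of $X$.

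Suppose that $\cA$ and $\cB$ are $\mu$-spread, that they make at most $p_i$ and $q_i$ picks in class $i$, respectively, and that $p_i+q_i\le\mu_i$ for all $i\in I$. We define a procedure $\cA*\cB$ with two phases. The first phase runs $\cA$ and maintains a procedure $\cB'$, which initially is $\cB$. Whenever $\cA$ picks a vertex $x$ from a menu $S$, we replace $\cB'$ with the procedure $(\cB')^x$ that Lemma~\ref{avoid} gives for $S$. If $\cA$ halts, the second phase runs the current $\cB'$ on the unread part of the list. The output consists of the outputs of both phases.

Lemma~\ref{avoid} does apply here. At the $k$th pick of $\cA$ in class $i$, both $|S|$ and the $i$th spread parameter of $\cB'$ equal $\mu_i-k+1$, and $q_i\le\mu_i-k$. For the same reason, $\cA*\cB$ is $\mu$-spread. The second phase always produces a possible transcript of $\cB$, and it picks no vertex that was picked in the first phase.

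\begin{lemma}\label{compose}
For every $X\subseteq W$ we have $\fail_X(\cA*\cB)\le\fail_X(\cA)+\fail_X(\cB)$.
\end{lemma}

\begin{proof}
The first phase fails with probability $\fail_X(\cA)$. For disjoint lists $P,L'$, let $w(P,L')$ be the probability that on the list $PL'$, the first phase halts having read exactly $P$ and the second phase then fails.

Fix a cut $(L',C)$ of $X$, and let $g(\cB')$ be the probability that $\cB'$ fails on $L'$. Run the first phase on the list $C$. By Lemma~\ref{avoid}(b), the value $g(\cB')$ is a martingale during this run, so its expected final value is $g(\cB)$. Let $P$ be an initial segment of $C$. Since the first phase sees only what it reads, $w(P,L')$ is the contribution to this expectation of the runs that halt having read exactly $P$. These events are disjoint for different $P$, and so
\begin{equation}\label{mart}
\sum_{P\text{ initial segment of }C}w(P,L')\le g(\cB).
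\end{equation}

The probability that the second phase fails, multiplied by $(|X|+1)!$, is the sum of $w(P,L')$ over all triples $(P,L',R)$ such that $PL'R$ is an ordering of $X$. Group these triples according to the cut $(L',PR)$. By~\eqref{mart}, the sum is at most $(|X|+1)!\,\fail_X(\cB)$.
\end{proof}

We can now build the procedures that embed $T$. Let $Z$ be the set of vertices of $\bigcup_{j\notin I}U_j$ that lie outside the first edge $e_1$.

\begin{lemma}\label{proc}
For every function $c:Z\to\{1,2,\dots\}$ there are procedures $\cA_\omega$, for $\omega\in\Omega$, such that
\begin{enumerate}
\item[(i)] whenever $\cA_\omega$ halts on a list of vertices of $W\setminus\omega$, it outputs an embedding of $T$ that maps $e_1$ to $\omega$ and every other vertex to a vertex that was read or picked; and
\item[(ii)] $\displaystyle\sum_{\omega\in\Omega}\fail_{W\setminus\omega}(\cA_\omega)\le\sum_{j\notin I}h_j\sum_{z\in Z\cap U_j}c(z)$.
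\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\mu$ with $\mu_i\ge t_i-1$ and $|N(F)|\ge\mu_i+1$ for all $i\in I$ and all $i$-faces $F$; for instance, $\mu_i=t_i-1$. Keeping $\mu$ fixed, we use induction on the number of edges of $T$. We show in addition that $\cA_\omega$ is $\mu$-spread and makes at most $t_i-1$ picks in class $i$. If $T$ has only one edge, $\cA_\omega$ halts at once and outputs the map $e_1\mapsto\omega$.

Otherwise, let $D:=e_1\cap e_2$, and let $U_i$ be the class containing $v_2$. View $e_{p(k)}$ as the parent of $e_k$. Let $T_2$ consist of $e_2$ and its descendants, and let $T_1$ consist of all other edges. With the inherited orderings, these are tight $r$-trees with first edges $e_1$ and $e_2$, and $V(T_1)\cap V(T_2)=D$. The set $Z$ is the disjoint union of the corresponding sets for $T_1$ and $T_2$, together with $v_2$ if $i\notin I$. Induction gives procedures $\cA^1_\omega$ for $T_1$ and $\cA^2_\omega$ for $T_2$, using the restrictions of $c$.

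Fix an $i$-face $F$ and put $X:=W\setminus F$. We will define $\cA_{F+x}$ for all $x\in N(F)$ so that
\begin{equation}\label{step}
\sum_{x\in N(F)}\fail_{X\setminus\{x\}}(\cA_{F+x})\le\kappa+\sum_{\ell=1}^2\sum_{x\in N(F)}\fail_{X\setminus\{x\}}(\cA^\ell_{F+x}),
\end{equation}
where $\kappa:=0$ if $i\in I$ and $\kappa:=c(v_2)$ if $i\notin I$. Summing~\eqref{step} over the $h_i$ choices of $F$ then gives (ii).

\medskip\noindent\emph{Case 1: $i\in I$.} Here $X\setminus\{x\}=X$ for all $x\in N(F)$. For $\ell=1,2$, let $\cB_\ell$ choose a uniformly random $(\mu_i+1)$-subset of $N(F)$, pick a vertex $x$ from this menu, and then run $\cA^\ell_{F+x}$. Both procedures are $(\mu+\mathbf 1_i)$-spread. Together they make at most $t_i\le\mu_i+1$ picks in class $i$, and at most $t_j-1\le\mu_j$ picks in each other class $j\in I$. So $\cB_1*\cB_2$ is defined.

The first pick of $\cB_1*\cB_2$ is uniform in $N(F)$, and it is made before anything is read. Let $\cA_{F+x}$ be $\cB_1*\cB_2$ conditioned on this pick being $x$. In other words, $\cA_{F+x}$ chooses the first menu uniformly among those that contain $x$, treats $x$ as if it had been picked, and continues as $\cB_1*\cB_2$ does. As $x$ no longer counts as a pick, $\cA_{F+x}$ is $\mu$-spread and obeys the required bounds on the numbers of picks. Moreover, $\fail_X(\cB_1*\cB_2)$ and $\fail_X(\cB_\ell)$ are the averages over $x\in N(F)$ of $\fail_X(\cA_{F+x})$ and $\fail_X(\cA^\ell_{F+x})$, respectively. Thus~\eqref{step} follows from Lemma~\ref{compose}.

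\medskip\noindent\emph{Case 2: $i\notin I$.} Now $N(F)\subseteq X$. Let $\cB$ read until it has seen $\kappa$ vertices of $N(F)$, call the last of them $y$, and run $\cA^2_{F+y}$ on the rest of the list. Then $\cA^1_{F+x}$ and $\cB$ are $\mu$-spread, and together they make at most $t_j-1$ picks in each class $j\in I$. Set $\cA_{F+x}:=\cA^1_{F+x}*\cB$. By Lemma~\ref{compose}, inequality~\eqref{step} follows once we show that
\begin{equation}\label{shift}
\sum_{x\in N(F)}\fail_{X\setminus\{x\}}(\cB)\le\kappa+\sum_{y\in N(F)}\fail_{X\setminus\{y\}}(\cA^2_{F+y}).
\end{equation}

Consider the triples $(x,L,R)$ where $x\in N(F)$ and $(L,R)$ is one of the $|X|!$ cuts of $X\setminus\{x\}$. If $L$ has fewer than $\kappa$ vertices of $N(F)$, then $x$ is among the first $\kappa$ vertices of $N(F)$ in the ordering $LxR$ of $X$. There are at most $\kappa|X|!$ such triples. For any other triple, write $L=QyL'$, where $y$ is the $\kappa$th vertex of $N(F)$ in $L$, and map
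$$(x,\ QyL',\ R)\longmapsto(y,\ L',\ QxR).$$
The image is again one of our triples. The map is injective, because $x$ is the $\kappa$th vertex of $N(F)$ in $QxR$. Also, $\cB$ fails on $L$ with the same probability as $\cA^2_{F+y}$ fails on $L'$. Summing over all triples and dividing by $|X|!$ gives~\eqref{shift}.

\medskip
It remains to check (i). In both cases, suppose that $\cA_{F+x}$ halts on a list of vertices of $X\setminus\{x\}$. The first phase yields an embedding of $T_1$ with $e_1\mapsto F+x$, and the second an embedding of $T_2$ with $e_2\mapsto F+y$ for some $y$. They agree on $D$, and we let $\cA_{F+x}$ output their union. A vertex of $T_1$ outside $D$ is sent to $x$ or to a vertex read or picked in the first phase. A vertex of $T_2$ outside $D$ is sent to a vertex read or picked in the second phase. The two phases read disjoint parts of the list and pick disjoint sets of vertices, and no picked vertex lies in $W$. Finally, the second phase does not use $x$: in Case~1 it was treated as a pick of the first phase, and in Case~2 it lies in $W$ but not on the list. So the union is injective.
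\end{proof}

\begin{proof}[Proof of Lemma~\ref{mixed}]
Let $\Omega$ consist of the edges of $H$, ordered by classes, and apply Lemma~\ref{proc} with $c\equiv1$. The right-hand side of (ii) is $\sum_{j\notin I}(t_j-1)h_j<|\Omega|$. Hence $\fail_{W\setminus\omega}(\cA_\omega)<1$ for some $\omega$. So some run of $\cA_\omega$ on a list from $W\setminus\omega$ halts, and by (i) it outputs the desired embedding.
\end{proof}

\section{Lower bounds for $r$-partite $r$-graphs}\label{sec:lower}

For a tight $r$-tree $T$ with class sizes $t_1\le\dots\le t_r$, put
$$\lambda(T):=\max_{j\in[r]}\frac{t_j-1}{j}.$$

\begin{proposition}\label{lower}
Let $T$ be a tight $r$-tree with $t\ge2$ edges. For every $\varepsilon>0$ there is a $T$-free $r$-partite $r$-graph $H$ with more than $(\lambda(T)-\varepsilon)|\partial H|$ edges. Moreover, $\gamma(T)=\lambda(T)$ if $T$ is nearly balanced, or if
\begin{equation}\label{cond}
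t_{r-1}-1\le\max\Big\{t_1-1,\ \frac{t_r-1}r\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $j$ attain the maximum in $\lambda(T)$, and note that $t_j\ge2$. Let $H$ be the complete $r$-partite $r$-graph with $j$ classes of size $t_j-1$ and $r-j$ classes of size $n$. Since the $r$-partition of $T$ is unique, a copy of $T$ in $H$ would place the classes of $T$ in different classes of $H$. But $T$ has at least $r-j+1$ classes of size at least $t_j$, and $H$ has at most $r-j$. So $H$ is $T$-free. Furthermore,
$$\frac{|\partial H|}{|E(H)|}=\frac{j}{t_j-1}+\frac{r-j}{n},$$
which tends to $1/\lambda(T)$ as $n$ grows. This proves the first assertion, and with Theorem~\ref{main} it gives $\gamma(T)\ge\lambda(T)$.

If $T$ is nearly balanced, then $\sum_{j>1}(t_j-1)=(t-1)-(t_1-1)\le r(t_1-1)$, and the choice $s=1$ shows that $\gamma(T)\le t_1-1\le\lambda(T)$. If~\eqref{cond} holds, the choice $s=r-1$ shows that $\gamma(T)\le\max\{t_1-1,\frac{t_r-1}r\}\le\lambda(T)$.
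\end{proof}

Condition~\eqref{cond} holds whenever $t_1=\dots=t_{r-1}$. If all $r$ classes have the same size, then $\lambda(T)=\frac{t-1}r$, so for these trees Stein's constant was already optimal.

To complete the proof of Theorem~\ref{bip}, we recall the constructions of Waite and Aydin~\cite{WA}. Let $n\ge m\ge b$ and $a\ge2$; the case $a=1$ is trivial. Two disjoint graphs $K_{b-1,n-b+1}$ and $K_{m-b+1,b-1}$ have
$$(b-1)n+(b-1)m-2(b-1)^2$$
edges in total. One copy of $K_{b-1,n-m}$ and $\lfloor\frac{m-b+1}{a-1}\rfloor$ copies of $K_{a-1,a-1}$, all disjoint, have at least
$$(b-1)n+(a-b)m-(a-1)(a+b-3)$$
edges. Both graphs are $T$-free and fit into classes of sizes $m$ and $n$, and in both the subtracted term is at most $2(a-1)^2$.

It is natural to ask whether $\gamma(T)$ can always be replaced with $\lambda(T)$ in Theorem~\ref{main}. A simple case that we cannot decide is that of $3$-trees with class sizes $1,k+1,k+1$, where $\lambda(T)=\frac k2$ and $\gamma(T)=\frac{2k}3$.

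\section{A counting bound for all $r$-graphs}\label{sec:count}

So far we have used Lemma~\ref{proc} only with $c\equiv1$. We now let $c$ vary.

\begin{proof}[Proof of Theorem~\ref{count}]
Let $V:=V(H)$ and $n:=|V|$. Let $\Omega$ consist of all orderings of all edges of $H$, and let $I:=\emptyset$. Then $W=V$, the set $Z$ has $t-1$ elements, all $h_i$ equal $h:=(r-1)!\,|\partial H|$, and $|\Omega|=dh$. The embeddings of $T$ are precisely its labelled copies in $H$. For $c:Z\to\{1,2,\dots\}$, put $|c|:=\sum_{z\in Z}c(z)$, and let $\cA^c_\omega$ be the procedures constructed in the proof of Lemma~\ref{proc}.

Only Case~2 of that proof occurs, so these procedures are deterministic, and $*$ simply runs one procedure after the other. Unwinding the induction gives the following description. There are an ordering $z_1,\dots,z_{t-1}$ of $Z$ and $(r-1)$-sets $D_k\subseteq e_1\cup\{z_1,\dots,z_{k-1}\}$, none of which depend on $c$, $\omega$ or the list. The procedure $\cA^c_\omega$ starts from $\varphi(e_1)=\omega$. For $k=1,\dots,t-1$ in turn, it continues reading until it has seen $c(z_k)$ further vertices that form an edge with $\varphi(D_k)$, and takes the last of them as $\varphi(z_k)$.

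Call $(c,\omega,L,R)$ \emph{successful} if $(L,R)$ is a cut of $V\setminus\omega$ and $\cA^c_\omega$ halts on $L$. By Lemma~\ref{proc}(ii), there are at least
\begin{equation}\label{succ}
(n-r+1)!\,h\,G(d)
\end{equation}
successful quadruples, where $G(d):=\sum_c\max\{d-|c|,0\}$.

Map each successful quadruple to $(\varphi,L,R)$, where $\varphi$ is the output. This map is injective. Indeed, $\omega=\varphi(e_1)$, and $c(z_k)$ is the number of vertices forming an edge with $\varphi(D_k)$ in the segment of $L$ that starts just after $\varphi(z_{k-1})$ and ends with $\varphi(z_k)$. (For $k=1$, the segment starts at the beginning of $L$.)

In each such triple, $\varphi(z_1),\dots,\varphi(z_{t-1})$ appear in $L$ in this order. View a cut as an ordering of $n-r$ vertices and one separator. For a fixed $\varphi$, we are then prescribing the relative order of $t$ objects, so exactly $(n-r+1)!/t!$ cuts have this property. Comparing with~\eqref{succ}, we obtain
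$$N_T(H)\ge t!\,h\,G(d).$$

If $d$ is a non-negative integer, $G(d)$ counts the $t$-tuples of positive integers with sum at most $d$, and so $t!\,G(d)=(d)_t$. Between consecutive integers $G$ is linear, while $(d)_t$ is convex for $d\ge t-1$. Hence $t!\,G(d)\ge(d)_t$ for all real $d\ge t-1$, which finishes the proof.
\end{proof}

The conjecture in~\cite{MV26} is stated in terms of the number of vertices, and it follows at once.

\begin{corollary}
Let $n\ge r\ge2$, let $T$ be a tight $r$-tree with $t$ edges, and let $d\ge t-1$. Every $n$-vertex $r$-graph $H$ with at least $\frac dr\binom n{r-1}$ edges satisfies
$$N_T(H)\ge(r-1)!\binom n{r-1}(d)_t.$$
\end{corollary}

\begin{proof}
We may assume that $d>0$. Then $d':=r|E(H)|/|\partial H|\ge d$, and
$$|\partial H|\,(d')_t=r|E(H)|\,(d'-1)_{t-1}\ge d\binom n{r-1}(d-1)_{t-1}=\binom n{r-1}(d)_t.$$
Now apply Theorem~\ref{count}.
\end{proof}

\end{document}
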